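# A short proof of the coarsening variance formula for the symmetric inclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayala, Carinci and Redig obtained the limiting variance of the density field of the condensing inclusion process on $\mathbb Z$ through Mosco convergence of Dirichlet forms. We give a short elementary proof, valid for every finite-range jump kernel. At an exponential time, the difference of two dual particles has the law of a free random walk started near the origin, mixed with an atom at the origin. The weights of the mixture are determined by the fact that they sum to one. We also correct the constants in the printed formula, and give a separate short proof of the Mosco convergence.

## 1. The theorem

Let $p:\mathbb Z\to[0,\infty)$ be symmetric, with $p(0)=0$. Assume that its support lies in $[-R,R]$ and generates $\mathbb Z$. In the symmetric inclusion process with parameter $k>0$, a particle moves from $x$ to $y$ at rate $p(y-x)\,\eta_x(k+\eta_y)$.

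Fix $\gamma>0$ and put
$$
m=\sqrt2\,\gamma,\qquad \beta=\frac2m,\qquad \chi=\sum_{r\ge1}r^2p(r).
$$
In the condensation regime of [1], $k=1/(mN)$ and time is speeded up by the factor $\gamma N^3/\sqrt2=mN^3/2$. We write $\eta(t)$ for the speeded-up process. It starts from a homogeneous product measure $\nu$ whose one-site marginal has mean $\rho$ and finite variance $v$. For a real Schwartz function $\varphi$, the density field is
$$
X_N(\varphi,t)=\frac1N\sum_{x\in\mathbb Z}\varphi(x/N)\,\bigl(\eta_x(t)-\rho\bigr).
$$
With $\operatorname{erfc}(x)=\frac2{\sqrt\pi}\int_x^\infty e^{-y^2}dy$, define
$$
h_t(z)=e^{\beta|z|+\beta^2\chi t}\,\operatorname{erfc}\Bigl(\beta\sqrt{\chi t}+\frac{|z|}{2\sqrt{\chi t}}\Bigr).
$$

**Theorem 1.** *For every $t>0$,*
$$
\lim_{N\to\infty}\mathbb E_\nu\bigl[X_N(\varphi,t)^2\bigr]
=m\rho^2\bigl(1-h_t(0)\bigr)\int\varphi^2\;-\;\rho^2\iint\varphi(x)\varphi(y)\,h_t(x-y)\,dx\,dy. \tag{1}
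$$
*The convergence is uniform on bounded time intervals.*

This is the main theorem of [1] (Theorem 3.1, stated there for nearest-neighbour jumps), with its constants corrected. Section 3 shows that (1) is the expression reached in [1] just before its last substitution, and that the formula printed after that substitution cannot hold. All references to [1] and [2] are to their arXiv versions.

### Previous work

Carinci, Giardinà and Redig [2] solved the nearest-neighbour two-particle problem exactly in Fourier–Laplace variables. They deduced convergence to sticky Brownian motion, and the limit of the Laplace transform in time of the variance.

Ayala, Carinci and Redig [1] obtained the limit at fixed times, by a method that allows finite range. Theirs is the only proof of the fixed-time statement that I have found. It uses:

- the Kuwae–Shioya theory [4] of Mosco convergence on varying Hilbert spaces;
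- dual forms, potential-kernel asymptotics and a recovery sequence;
- the theory of time changes of Dirichlet forms;
- the known transition kernel of sticky Brownian motion.

Two recent papers treat neighbouring problems. Kim and Landim [6] study finitely many condensates on a torus with much smaller $k$. Chen and Yu [7] prove convergence of time-changed random walks, again through Mosco convergence.

### What is new

The proof below uses none of the four tools above, and no exact solution of the two-particle problem. It rests on two observations.

1. If reversibility is used on the lattice, before passing to the limit, the variance reduces to the expectation of one smooth function of one chain started at $0$. No local limit theorem for the interacting chain is needed.
2. In the resolvent equation, the interaction is a *nonnegative* source supported in $[-R,R]$. Only the total mass of this source survives the scaling, and normalisation determines that mass. The source itself never has to be computed.

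Treating a local defect as a source for the free Green function is a classical device. The representation $(|B_t|-\xi)^+$ of the limit law, which appears in Step 2, is known for sticky Brownian motion from Warren [5]; we derive what we need of it. Identity (4) is a rearrangement of [2, Proposition 5.1], and we derive it too.

### The one model-specific input

As in [1] and [2], we use the standard self-duality of the inclusion process [3], and only with one or two dual particles. With one particle it gives $\mathbb E_\nu\eta_x(t)=\rho$. For two particles, let $\delta$ be the indicator function of $\{0\}\subset\mathbb Z$, and put
$$
\mu(z)=1+mN\delta(z),\qquad D(x,y;\eta)=\frac{\eta_x\,(\eta_y-\delta(y-x))}{\mu(y-x)} .
$$
Self-duality states that
$$
\mathbb E_\eta\, D(x,y;\eta(t))=\mathbb E_{x,y}\,D(x_t,y_t;\eta), \tag{2}
$$
where $(x_t,y_t)$ are the positions in the same process with only two particles.

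## 2. Proof of Theorem 1

From the jump rates, the difference $w_t=y_t-x_t$ is a Markov chain on $\mathbb Z$ with generator
$$
Lf(z)=Af(z)+mN^3p(z)\,[f(0)-f(z)],\qquad Af(z)=N^2\sum_r p(r)\,[f(z+r)-f(z)].
$$
For fixed $N$, both $L$ and $A$ are bounded operators on $\ell^\infty(\mathbb Z)$. Write $P_t$ for the transition function of $w$. Unless indicated otherwise, $w_0=0$.

The rate from $z$ to $0$ is $1+mN$ times the rate from $0$ to $z$, and all other rates are symmetric. So $\mu$ is reversible, and
$$
P_t(0,z)=\frac{\mu(z)}{\mu(0)}\,P_t(z,0).\qquad\text{In particular, } P_t(0,z)\le\frac1{mN}\ \text{ for } z\ne0. \tag{3}
$$

### Step 1. Reduction to one expectation

Put $v_N=\rho+mN\rho^2$. The $\nu$-average of $D(x,x+z;\cdot)$ is $\rho^2+(v-v_N)\delta(z)/\mu(0)$. Hence, by (2),
$$
\mathbb E_\nu D(x,x+z;\eta(t))=\rho^2+(v-v_N)\frac{P_t(z,0)}{\mu(0)}.
$$
Multiplying by $\mu(z)$ and using (3) gives
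$$
\operatorname{Cov}_\nu\bigl(\eta_x(t),\eta_{x+z}(t)\bigr)=v_N\,\delta(z)-(v_N-v)\,P_t(0,z). \tag{4}
$$

Let
$$
F(b)=\int\varphi(x)\varphi(x+b)\,dx,
$$
which is an even Schwartz function. The Riemann sum $\frac1N\sum_x\varphi(\frac xN)\varphi(\frac xN+b)$ differs from $F(b)$ by at most $\frac1N\|(\varphi\,\varphi(\cdot+b))'\|_1\le\frac2N\|\varphi\|_2\|\varphi'\|_2$. Summing (4) against $N^{-2}\varphi(\frac xN)\varphi(\frac{x+z}N)$ therefore gives, uniformly in $t$,
$$
\mathbb E_\nu\bigl[X_N(\varphi,t)^2\bigr]=m\rho^2\bigl(F(0)-e_N(t)\bigr)+O(1/N),\qquad e_N(t):=\mathbb E\,F(w_t/N). \tag{5}
$$

### Step 2. The limit at an exponential time

Fix $\lambda>0$ and put $\kappa=\sqrt{\lambda/\chi}$. Let $T$ be an exponential time of rate $\lambda$, independent of everything else.

*The free walk.* Let $S$ be the walk with generator $A$ started at $0$, and let $g(z)=\mathbb P(S_T=z)$. Let $B$ be a Brownian motion started at $0$ with $\operatorname{Var}B_t=2\chi t$. Put
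$$
\psi_N(q)=N^2\sum_rp(r)\bigl(1-\cos(qr/N)\bigr).
$$
Then $\psi_N(q)\to\chi q^2$, so
$$
\mathbb E\,e^{iqS_T/N}=\frac{\lambda}{\lambda+\psi_N(q)}\longrightarrow\frac{\kappa^2}{\kappa^2+q^2}=\mathbb E\,e^{iqB_T}.
$$
Thus $S_T/N$ converges in law to $B_T$, which has density $\frac\kappa2e^{-\kappa|x|}$.

Since the support of $p$ generates $\mathbb Z$, the function $\psi_1(q)/q^2$ extends to a positive continuous function on $[-\pi,\pi]$. So $\psi_N(q)\ge cq^2$ for $|q|\le\pi N$, with $c>0$ independent of $N$. By Fourier inversion and dominated convergence, for each fixed $y\in\mathbb Z$,
$$
Ng(y)=\frac1{2\pi}\int_{-\pi N}^{\pi N}\frac{\lambda\cos(qy/N)}{\lambda+\psi_N(q)}\,dq\longrightarrow\frac\kappa2 . \tag{6}
$$

*The interacting walk.* Let $u(z)=\mathbb P_z(w_T=0)/\mu(0)$. To be at $0$ at time $T$, the chain must first hit $0$. So the strong Markov property and the lack of memory of $T$ give $u(z)\le u(0)$.

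The resolvent equation $(\lambda-L)u=\lambda\delta/\mu(0)$ can be written as
$$
(\lambda-A)u=\lambda s,\qquad s(z):=\frac{\delta(z)}{\mu(0)}+\frac{mN^3}{\lambda}\,p(z)\,[u(0)-u(z)].
$$
We use only two properties of $s$: **it is nonnegative, and it vanishes outside $[-R,R]$.**

The operator $\lambda(\lambda-A)^{-1}$ is convolution with the even function $g$, so $u=s*g$. By (3),
$$
\mathbb P(w_T=z)=\mu(z)u(z)=(s*g)(z)+\delta(z)\,mN\sum_ys(y)g(y). \tag{7}
$$
Summing over $z$ gives
$$
1=\sum_{|y|\le R}s(y)\,\bigl(1+mNg(y)\bigr).
$$
Since $s\ge0$, it follows from (6) that
$$
a_N:=\sum_ys(y)\longrightarrow a:=\frac1{1+m\kappa/2}.
$$
The first term in (7) has mass $a_N$, so the second has mass $1-a_N$. Therefore
$$
\mathbb E\,F(w_T/N)=\sum_{|y|\le R}s(y)\,\mathbb E\,F\Bigl(\frac{y+S_T}N\Bigr)+(1-a_N)F(0)\longrightarrow a\,\mathbb E\,F(B_T)+(1-a)F(0).
$$

Let $\xi$ be an independent exponential variable of rate $\beta=2/m$, and set
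$$
Z_t=(|B_t|-\xi)^+ .
$$
The variable $|B_T|$ is exponential of rate $\kappa$. It therefore exceeds $\xi$ with probability $\mathbb E e^{-\kappa\xi}=a$, and given this event the excess has the law of $|B_T|$ again. As $F$ is even, we have proved
$$
\mathbb E\,F(w_T/N)\longrightarrow\mathbb E\,F(Z_T)\qquad\text{for every }\lambda>0. \tag{8}
$$

### Step 3. From exponential times to fixed times

By Kolmogorov's equation,
$$
e_N'(t)=\mathbb E\bigl[(AF(\cdot/N))(w_t)\bigr]+mN^3\sum_{z\ne0}P_t(0,z)\,p(z)\,[F(0)-F(z/N)].
$$
By Taylor's formula, each of the two terms is at most $\chi\|F''\|_\infty$ in absolute value. For the first, use the symmetry of $p$. For the second, use $F'(0)=0$ and the bound in (3). Thus
$$
|e_N'(t)|\le2\chi\|F''\|_\infty\qquad\text{for all }N\text{ and }t. \tag{9}
$$

Also $|e_N|\le\|F\|_\infty$. By the Arzelà–Ascoli theorem, every subsequence of $(e_N)$ has a further subsequence that converges locally uniformly on $[0,\infty)$. By (8), the limit has the same Laplace transform as the bounded continuous function $t\mapsto\mathbb E F(Z_t)$, so it equals that function. Hence $e_N(t)\to\mathbb E F(Z_t)$ locally uniformly.

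### Step 4. The explicit formula

For $z\ge0$, completing the square gives
$$
\mathbb E\bigl[e^{-\beta(|B_t|-z)};\,|B_t|>z\bigr]=\frac1{\sqrt{\pi\chi t}}\int_z^\infty e^{-\beta(y-z)-y^2/(4\chi t)}\,dy=h_t(z). \tag{10}
$$
Conditioning on $B_t$, we see that $Z_t$ has an atom of mass $h_t(0)$ at $0$ and density $\beta h_t$ on $(0,\infty)$. Since $F$ and $h_t$ are even,
$$
\mathbb E\,F(Z_t)=h_t(0)F(0)+\frac1m\int_{\mathbb R}h_t(z)F(z)\,dz .
$$
Finally, $F(0)=\int\varphi^2$ and $\int h_tF=\iint\varphi(x)\varphi(y)h_t(x-y)\,dx\,dy$. Substituting in (5) gives (1). ∎

The proof of Theorem 1 is complete. Nothing below is used in it.

## 3. The constants in [1]

**Formula (1) is the limit identified in [1].** The first equality in the final computation of [1, §5.1] is, after a linear change of variables, formula (1) with $p_t^{\rm sbm}(z,0)$ in place of $h_t(z)$. Here $p_t^{\rm sbm}(z,0)$ is the probability that the limiting sticky Brownian motion, started at $z$, is at $0$ at time $t$. That process has Dirichlet form $\chi\int (f')^2$ on $H=L^2(\mathbb R,dx+m\delta_0)$; see Theorem 2.

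These two functions agree. Indeed, (10) gives
$$
U(z):=\int_0^\infty e^{-\lambda t}h_t(z)\,dt=\frac{\kappa\,e^{-\kappa|z|}}{\lambda(\kappa+\beta)} .
$$
Integration by parts then gives, for $f\in H^1(\mathbb R)$,
$$
\lambda\langle U,f\rangle_H+\chi\int U'f'=(\lambda m+2\chi\kappa)\,U(0)f(0)=mf(0)=\langle\mathbf 1_{\{0\}},f\rangle_H .
$$
So $U$ is the resolvent of that process applied to $\mathbf 1_{\{0\}}$, as claimed.

As an independent check, take $p(\pm1)=1$, which is the normalisation of [2]. Then
$$
-\rho^2U(z)=-\frac{\gamma\rho^2e^{-\sqrt\lambda|z|}}{\sqrt{2\lambda}+\gamma\lambda}.
$$
This is exactly the Laplace-transformed covariance on the critical time scale in [2, Theorem 2.16(a)].

**The printed formula cannot hold.** After substituting a kernel for $p^{\rm sbm}_t$, [1] states the limit as
$$
\sqrt2\gamma\rho^2\bigl(1-\tilde h_t(0)\bigr)\int\varphi^2-\sqrt2\gamma^2\rho^2\iint\varphi(x)\varphi(y)\,\tilde h_t(x-y)\,dx\,dy, \tag{11}
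$$
where
$$
\tilde h_t(z)=e^{4\gamma^2t+2\sqrt2\gamma|z|}\operatorname{erfc}\Bigl(2\gamma\sqrt t+\frac{|z|}{\sqrt{2t}}\Bigr).
$$
This is $h_t$ with $\chi=\frac12$ and with $\beta=2m$ instead of $2/m$. So the stickiness parameter has been inverted. In addition, the coefficient of the double integral is $\sqrt2\gamma^2\rho^2$ instead of $\rho^2$.

Let $\rho>0$ and $\|\varphi\|_2=1$. Replace $\varphi$ by $\ell^{-1/2}\varphi(\cdot/\ell)$, so that $F$ becomes $F(\cdot/\ell)$. By (5) and (9), the limiting variance is $O(\ell^{-2})$ as $\ell\to\infty$. This reflects conservation of particles.

On the other hand, the law in Step 4 has total mass one, which gives $\int\tilde h_t=(1-\tilde h_t(0))/(\sqrt2\gamma)$. So (11) tends to
$$
(\sqrt2-1)\,\gamma\rho^2\bigl(1-\tilde h_t(0)\bigr)>0 .
$$
Hence (11) fails for every $\gamma>0$ and every normalisation of $p$.

## 4. Mosco convergence

The auxiliary Theorem 5.1 of [1] is no longer needed for the variance. It has independent interest, so we give a short proof of it as well.

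Let $H_N$ be $\ell^2(\mathbb Z)$ with the norm $\|f\|_N^2=\frac1N\sum_zf(z)^2+mf(0)^2$. The Dirichlet form of $w$ is
$$
\mathcal E_N(f)=-\langle f,Lf\rangle_N=\frac N2\sum_{z,r}p(r)\,[f(z+r)-f(z)]^2+mN^2\sum_zp(z)\,[f(z)-f(0)]^2. \tag{12}
$$
On $H=L^2(\mathbb R,dx+m\delta_0)$, let $\mathcal E(f)=\chi\int(f')^2$ if $f$ has a continuous representative belonging to $H^1(\mathbb R)$, and $\mathcal E(f)=\infty$ otherwise. (The constant is printed as $\chi/2$ in [1]; Taylor expansion of (12) gives $\chi$.)

We recall the definitions from [4], as used in [1]. Let $\mathcal C=C_c^\infty(\mathbb R)+\mathbb R\mathbf 1_{\{0\}}$, which is dense in $H$. For $\theta\in\mathcal C$, put $\Phi_N\theta(z)=\theta(z/N)$. Then $\|\Phi_N\theta\|_N\to\|\theta\|_H$.

- A sequence $f_N\in H_N$ converges *strongly* to $f\in H$ if there are $\theta_j\in\mathcal C$ with $\theta_j\to f$ in $H$ and $\lim_j\limsup_N\|f_N-\Phi_N\theta_j\|_N=0$.
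- It converges *weakly* to $f$ if $\langle f_N,\tilde f_N\rangle_N\to\langle f,\tilde f\rangle_H$ whenever $\tilde f_N\to\tilde f$ strongly. Weakly convergent sequences have bounded norms [4, Lemma 2.3].

**Theorem 2.** *The forms $\mathcal E_N$ converge to $\mathcal E$ in the sense of Mosco:*

*(i) if $f_N\to f$ weakly, then $\liminf\mathcal E_N(f_N)\ge\mathcal E(f)$;*

*(ii) every $f\in H$ is the strong limit of a sequence $f_N$ with $\mathcal E_N(f_N)\to\mathcal E(f)$.*

*Proof of (i).* We may assume that the lower limit is finite, and pass to a subsequence attaining it. Define $G_N\in L^2(\mathbb R)$ by its Fourier transform,
$$
\hat G_N(q)=\mathbf 1_{\{|q|\le\pi N\}}\,\frac1N\sum_zf_N(z)e^{-iqz/N}.
$$
Then $G_N(z/N)=f_N(z)$. By Parseval's identity, and dropping the second term of (12),
$$
\|G_N\|_2\le\|f_N\|_N,\qquad \frac1{2\pi}\int\psi_N\,|\hat G_N|^2\le\mathcal E_N(f_N).
$$
Since $\psi_N(q)\ge cq^2$ for $|q|\le\pi N$, the sequence $G_N$ is bounded in $H^1(\mathbb R)$. A subsequence therefore converges to some $G$, weakly in $H^1(\mathbb R)$ and locally uniformly. Testing $f_N$ against $\Phi_N\theta$ for $\theta\in\mathcal C$ shows that $f=G$ in $H$.

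On each interval $[-M,M]$ we have $\psi_N(q)\to\chi q^2$ uniformly. Weak lower semicontinuity of the $L^2$ norm then gives
$$
\liminf\mathcal E_N(f_N)\ge\frac\chi{2\pi}\int_{-M}^Mq^2|\hat G(q)|^2\,dq .
$$
Letting $M\to\infty$ proves (i).

*Proof of (ii).* Suppose first that $f\in C_c^\infty$ is constant near $0$, and take $f_N=\Phi_Nf$. The second term of (12) vanishes for large $N$, and the first tends to $\chi\int(f')^2$.

Such functions are dense in $H^1(\mathbb R)$. Indeed, from $f\in C_c^\infty$ subtract $(f-f(0))\,\zeta(\cdot/\varepsilon)$, where $\zeta\in C_c^\infty$ equals $1$ near $0$. This correction has $H^1$ norm $O(\sqrt\varepsilon)$.

Now let $\mathcal E(f)<\infty$, and choose such functions $\theta_j\to f$ in $H^1(\mathbb R)$, hence also in $H$. Then $f_N=\Phi_N\theta_{j(N)}$ has the required properties if $j(N)\to\infty$ slowly enough.

If $\mathcal E(f)=\infty$, the same diagonal construction with any $\theta_j\in\mathcal C$ tending to $f$ in $H$ gives $f_N\to f$ strongly. Then $\mathcal E_N(f_N)\to\infty$ by (i). ∎

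As in [1], strong convergence of the semigroups follows, since it is equivalent to Mosco convergence [4].
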